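\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal path space topologies in the Freidlin--Wentzell LDP and the Functional Iterated Logarithm Law for McKean--Vlasov equations}
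\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Freidlin--Wentzell Large Deviations Principle (LDP) for McKean--Vlasov equations in every group topology on path space in which a small multiple of Brownian motion tends to zero in probability. This includes every measurable norm which is finite on Brownian paths, separable or not. For each nondegenerate equation with continuous coefficients the condition is also necessary. Boundedness, Lipschitz and polynomial growth conditions are replaced by continuity, a moment condition and well-posedness of the limiting deterministic equations.

As an application we obtain a Functional Strassen Law which allows time dependent coefficients and, for nondegenerate equations, we characterize the norms in which it holds.
\end{abstract}

\section{Introduction}

This article determines the path space topologies in which small noise large deviations hold for McKean--Vlasov Stochastic Differential Equations (MV-SDEs). These equations describe a typical particle of an infinite mean-field system, and in the small noise regime they read
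\begin{equation}\label{eq:mv}
X_\e(t)=x+\int_0^t b_\e\big(s,X_\e(s),\cL^{X_\e}_s\big)ds
+\sqrt\e\int_0^t\sigma_\e\big(s,X_\e(s),\cL^{X_\e}_s\big)dW(s).
\end{equation}
Here $t\in[0,1]$, $\cL^{X_\e}_s$ is the law of $X_\e(s)$, and $b_\e\to b$, $\sigma_\e\to\sigma$. As $\e\to0$ the solution concentrates around the path $\psi$ given by
\begin{equation}\label{eq:ode}
\dot\psi(t)=b\big(t,\psi(t),\delta_{\psi(t)}\big),\qquad\psi(0)=x.
\end{equation}

An LDP bounds the exponential rate of $\bP[X_\e\in A]$ by the infima of a rate function over the interior and the closure of $A$. Its content therefore depends on the topology. For example, let $A$ be the set of paths $f$ such that $f-\psi$ does not admit L\'evy's modulus of continuity $\sqrt{s\log(e/s)}$. The closure of $A$ contains $\psi$ in the uniform topology and in each H\"older topology of order $\alpha<1/2$. In these topologies the upper bound says nothing about $A$.

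\medskip
For Brownian motion the question of the topology is well understood. Ben Arous and Ledoux \cite{BAL93} showed by isoperimetry that Schilder's theorem is essentially independent of it, and Deheuvels and Lifshits \cite{DL} gave a necessary and sufficient condition for Strassen's law within a general class of norms. For diffusions, norms have been treated one family at a time: see \cite{BAL94} for H\"older norms and \cite{ENO,Mel} for certain Besov--Orlicz norms.

For MV-SDEs, the LDP in the uniform norm goes back to Herrmann, Imkeller and Peithmann \cite{HIP}. The work closest to ours is that of dos Reis, Salkeld and Tugaut \cite{DST}. They prove the LDP and a Strassen law in the H\"older norms of order $\alpha<1/2$. Their $\sigma$ is bounded and Lipschitz, their $b$ is monotone and locally Lipschitz with polynomial growth, and both are Lipschitz in the law and H\"older in time. Later work has widened the class of equations to reflection \cite{ADRST}, jumps \cite{LSZZ}, locally monotone coefficients \cite{HHL} and multivalued drifts with Osgood coefficients \cite{CLQZ}, in topologies which do not measure regularity in time. To our knowledge, the topologies in which the Freidlin--Wentzell LDP holds have not been characterized, even for classical SDEs with smooth coefficients.

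\subsection*{Our contributions}

Call a group topology on path space \emph{admissible} if $\delta B\to0$ in probability as $\delta\to0$, where $B$ is a Brownian motion. A measurable norm is admissible exactly when it is almost surely finite on $B$.

\medskip
\textbf{Large Deviations.} The LDP for \eqref{eq:mv} holds in every admissible topology (Theorem~\ref{thm:main}). So does the conditional estimate of \cite[Proposition 4.9]{DST}. We need no separability, convexity or basis expansion. The result covers L\'evy's modulus, the critical Besov--Orlicz norm of order $1/2$ and Taylor's exact variation. The passage from the uniform topology to an admissible one is proved for general It\^o processes (Theorem~\ref{thm:transfer}), so it also strengthens existing uniform LDPs for equations with locally bounded measurable, random or path dependent coefficients.

\medskip
\textbf{Optimality.} For any single equation with continuous coefficients whose noise is nondegenerate along $\psi$, the LDP holds in a group topology \emph{if and only if} that topology is admissible (Theorem~\ref{thm:converse}). The Freidlin--Wentzell theorem and Schilder's theorem are thus valid in exactly the same group topologies. Without the group structure this is false (Remark~\ref{rem:group}).

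\medskip
\textbf{The coefficients.} We assume continuity in space and law, uniform integrability, and well-posedness of the noiseless and Skeleton equations. The MV-SDE need not have a strong or a unique solution. The drift may grow faster than any polynomial, $\sigma$ may grow superlinearly, and the dependence on time may be merely measurable. Proposition~\ref{prop:suff} gives explicit conditions, which contain those of \cite{DST}. Uniqueness of the Skeleton cannot be dropped from the conditional estimate (Remark~\ref{rem:unique}).

\medskip
\textbf{Functional Strassen Law.} We prove Strassen's law for MV-SDEs in every Borel norm $N$ with $\sup_{1/2\le v\le1}N(B(v\,\cdot))<\infty$ almost surely. For nondegenerate equations this condition is necessary (Theorem~\ref{thm:strassen}). The coefficients may depend on time, a case left open in \cite[Remark 5.1]{DST}.

\medskip
\textbf{Origin of the methods.} The direct part combines two known tools. One is Gaussian isoperimetry, used as in \cite{BAL93}. The other is the representation of a martingale with bounded volatility as an average of two Brownian motions, which goes back to Hajek \cite{Haj}; see also the argument of Maurey in \cite{EL}. For the converse we construct a coupling in the opposite direction, in which Brownian motion is, up to small errors, the difference of two copies of $X_\e$. In the uniform norm we follow the scheme of Azencott and Priouret \cite{Aze,Pri}. LDPs based on well-posedness of the Skeleton appear, in other settings, in \cite{CF,TV}. Deducing Strassen's law for diffusions from large deviations is due to Baldi \cite{Bal}.

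\bigskip
Section~\ref{sec:prelim} fixes notation and defines admissible topologies. Section~\ref{sec:ito} treats general It\^o processes. Section~\ref{sec:ldp} contains the LDP and its converse, and Section~\ref{sec:lil} the Strassen law. The classical results we use are stated in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\subsubsection*{Spaces and norms}
We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, and $\cC=C([0,1];\bR^d)$. Unless another topology is named, ``Borel'' and ``compact'' in $\cC$ refer to the uniform norm $\|\cdot\|_\infty$. The Cameron--Martin space $H\subset\cC$ consists of the absolutely continuous $h$ with $h(0)=0$ and $\|h\|_H:=\|\dot h\|_{L^2}<\infty$. The balls
\[
K_r=\{h\in H:\|h\|_H\le r\}
\]
are compact, and $\|h\|_\infty\le\|h\|_H$. The same objects for $\bR^{d'}$-valued paths are denoted by $H'$ and $K'_r$. Sums and differences of sets are taken elementwise.

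\subsubsection*{Probability}
The driving Brownian motion $W$ has dimension $d'$, while $B$ always denotes a $d$-dimensional Brownian motion. For a random path $X$ and an arbitrary set of paths $A$, put
\[
\bP_*[X\in A]=\sup\{\bP[X\in F]:F\subset A\text{ compact}\},\qquad
\bP^*[X\in A]=1-\bP_*[X\notin A].
\]
These are the inner and outer measures of $A$ under the law of $X$. Both equal $\bP[X\in A]$ if $A$ is universally measurable. Recall that the supremum of a jointly Borel function over a Borel set of parameters is universally measurable.

\subsection{The Wasserstein metric}
Fix $p\ge1$. Let $\cP_p$ be the space of probability measures on $\bR^d$ with finite $p$-th moment, with the Wasserstein metric $W^{(p)}$, and put $\|\mu\|_p=W^{(p)}(\mu,\delta_0)$. A set of measures under which $|y|^p$ is uniformly integrable has compact closure in $\cP_p$. On a compact subset of $\cP_p$, weak convergence and $W^{(p)}$-convergence coincide. See \cite[Chapter 6]{Vil}.

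\subsection{Admissible topologies}

\begin{definition}
A \emph{path topology} is a topology $\tau$ on $\cC$, at least as fine as the uniform one, for which $(f,g)\mapsto f-g$ is continuous. It is \emph{admissible} if, for every $\tau$-neighbourhood $U$ of $0$,
\[
\lim_{\delta\to0}\bP_*[\delta B\in U]=1.
\]
\end{definition}

From now on ``neighbourhood'' means $\tau$-neighbourhood of $0$. For each neighbourhood $U$ and each $n$ there is a symmetric neighbourhood whose $n$-fold sum lies in $U$. The supremum of all admissible topologies is admissible, so there is a finest one. Requiring $\tau$ to refine the uniform topology costs nothing in the direct results, since an LDP passes to coarser Hausdorff topologies.

\begin{definition}
A family $(X_\e)$ satisfies the \emph{LDP in $\tau$ with good rate function} $I:\cC\to[0,\infty]$ if the sets $\{I\le a\}$, $a<\infty$, are $\tau$-compact and, for every $A\subset\cC$,
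\[
-\inf_{\mathring A}I\le\liminf_{\e\to0}\e\log\bP_*[X_\e\in A]
\le\limsup_{\e\to0}\e\log\bP^*[X_\e\in A]\le-\inf_{\bar A}I,
\]
where interior and closure are taken in $\tau$.
\end{definition}

A \emph{path norm} is a universally measurable, subadditive and absolutely homogeneous map $N:\cC\to[0,\infty]$ with $N\ge\|\cdot\|_\infty$. Its balls define a path topology, which is admissible if and only if $N(B)<\infty$ almost surely.

\begin{example}\label{ex:norms}
After adding $\|f\|_\infty$, each of the following is an admissible path norm:
\begin{enumerate}
\item the H\"older seminorm of order $\alpha<1/2$;
\item L\'evy's modulus $\sup_{s<t}|f(t)-f(s)|\big/\sqrt{(t-s)\log(e/(t-s))}$;
\item the Besov--Orlicz seminorm $\sup_{0<s<1}\sup_{q\ge1}(qs)^{-1/2}\|f(\cdot+s)-f\|_{L^q(0,1-s)}$, see \cite{Cie};
\item Taylor's variation $\inf\{c>0:\sup_{(t_i)}\sum_i\chi(|f(t_{i+1})-f(t_i)|/c)\le1\}$, where $(t_i)$ runs over partitions and $\chi$ is convex with $\chi(s)=s^2/\log\log(1/s)$ near $0$, see \cite{Tay}.
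\end{enumerate}
Spaces smaller than the third which still carry Brownian motion are constructed in \cite{KSV}.
\end{example}

\section{It\^o processes in admissible topologies}\label{sec:ito}

In this section
\[
X_\e(t)=x+\int_0^t\beta_\e(s)ds+\sqrt\e\int_0^t\vs_\e(s)dW(s),
\]
where $\beta_\e$ and $\vs_\e$ are progressively measurable and satisfy
\begin{equation}\label{eq:star}
\lim_{M\to\infty}\limsup_{\e\to0}\e\log\bP\big[\|\beta_\e\|_{L^2(0,1)}+\|\vs_\e\|_{L^\infty(0,1)}>M\big]=-\infty.
\end{equation}

\begin{theorem}\label{thm:transfer}
Assume \eqref{eq:star}. If $(X_\e)$ satisfies the LDP in the uniform topology with a good rate function $I$, then it satisfies the LDP with good rate function $I$ in every admissible topology.
\end{theorem}

\subsection{Concentration around Cameron--Martin balls}

We begin with a Gaussian form of Steinhaus' theorem.

\begin{lemma}\label{lem:steinhaus}
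Let $F\subset\cC$ be Borel with $\bP[\delta B\in F]>0$ for some $\delta>0$. For each $r>0$ there is $\eta>0$ such that $\{h\in K_r:\|h\|_\infty\le\eta\}\subset F-F$.
\end{lemma}

\begin{proof}
By scaling take $\delta=1$. Let $g$ be bounded and Lipschitz on $\cC$ and put $\zeta=\bE[|1_F-g|^2(B)]^{1/2}$. For $h\in K_r$, the Cameron--Martin formula and Cauchy--Schwarz give $\bE[|1_F-g|(B+h)]\le e^{r^2/2}\zeta$. Hence
\[
\bE|1_F(B+h)-1_F(B)|\le2e^{r^2/2}\zeta+\mathrm{Lip}(g)\|h\|_\infty.
\]
Choose $g$, and then $\eta$, so that the right side is less than $\bP[B\in F]$ when $\|h\|_\infty\le\eta$. For such $h$ some $w\in F$ must satisfy $w+h\in F$.
\end{proof}

Let $\tau$ be admissible and $U$ a neighbourhood. Apply the lemma to a compact subset of a neighbourhood $V$ with $V-V\subset U$. For each $r$ we obtain $\eta>0$ with
\begin{equation}\label{eq:coincide}
\{h\in K_r:\|h\|_\infty\le\eta\}\subset U.
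\end{equation}
Since $K_r-K_r=K_{2r}$, the topology $\tau$ agrees with the uniform one on $x+K_r$. In particular this set is $\tau$-compact. By \eqref{eq:coincide} and homogeneity, an admissible path norm is bounded on $K_r$.

\begin{lemma}\label{lem:average}
Let $Q$ be a continuous local martingale in $\bR^d$ with $Q(0)=0$ and $d\langle Q\rangle=a(t)dt$, where $a(t)\le\lambda^2\Id$ for a constant $\lambda>0$. On an extension of the probability space there are two, possibly dependent, Brownian motions $B^+,B^-$ with
\begin{equation}\label{eq:average}
Q=\tfrac\lambda2(B^++B^-).
\end{equation}
Consequently, if $F$ is compact and $\bP[\frac\lambda2B\in F]\ge\frac12$, then for all $r>0$
\begin{equation}\label{eq:iso}
\bP[Q\notin F+F+K_r]\le\exp\Big(-\frac{r^2}{2\lambda^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Adjoin an independent Brownian motion $\tilde B$ and, following \cite{Haj}, put
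\[
B^\pm=\lambda^{-1}\Big(Q\pm\int_0^\cdot(\lambda^2\Id-a)^{1/2}d\tilde B\Big).
\]
Both processes have bracket $t\,\Id$, so they are Brownian motions by L\'evy's theorem. By Theorem~\ref{thm:gauss}(i), each of $\frac\lambda2B^\pm$ lies outside $F+K_{r/2}$ with probability at most $\frac12\exp(-r^2/(2\lambda^2))$. This gives \eqref{eq:iso}.
\end{proof}

\begin{proposition}\label{prop:conc}
Assume \eqref{eq:star}, let $\tau$ be admissible and let $R>0$.
\begin{enumerate}
\item[(i)] There is $r>0$ such that, for every neighbourhood $U$ and all small $\e$,
\[
\bP^*[X_\e\notin x+K_r+U]\le e^{-R/\e}.
\]
\item[(ii)] For every $f\in x+H$ and every neighbourhood $U$ there is $\eta>0$ such that, for all small $\e$,
\[
\bP^*[X_\e\notin f+U,\ \|X_\e-f\|_\infty\le\eta]\le e^{-R/\e}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $M>0$ so that the event in \eqref{eq:star} has probability at most $e^{-(R+1)/\e}$ for small $\e$. Off this event the drift part of $X_\e$ lies in $K_M$, and the martingale part almost surely equals
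\[
Q_\e=\sqrt\e\int_0^\cdot\vs_\e1_{\{|\vs_\e|\le M\}}dW.
\]
Let $V+V\subset U$ and $\lambda=M\sqrt\e$. By admissibility, for small $\e$ there is a compact $F_\e\subset V$ with $\bP[\frac\lambda2B\in F_\e]\ge\frac12$. With $r'=M\sqrt{2(R+1)}$, inequality \eqref{eq:iso} for $Q_\e$ gives
\[
\bP[X_\e\notin x+K_{M+r'}+F_\e+F_\e]\le2e^{-(R+1)/\e}.
\]
Take $r=M+r'$, which does not depend on $U$.

(ii) Enlarge $r$ so that $f\in x+K_r$, and let $V+V\subset U$. By \eqref{eq:coincide} choose $\eta$ with $\{h\in K_{2r}:\|h\|_\infty\le2\eta\}\subset V$. Put $V'=\{v\in V:\|v\|_\infty\le\eta\}$, again a neighbourhood. Suppose that $X_\e=x+k+v$ with $k\in K_r$ and $v\in V'$, and that $\|X_\e-f\|_\infty\le\eta$. Then $x+k-f$ lies in $K_{2r}$ and has uniform norm at most $2\eta$. Hence $X_\e-f\in V+V\subset U$. The claim follows from (i) applied to $V'$.
\end{proof}

\subsection{Proof of the transfer theorem}

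\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
\emph{The level sets.} Let $R,r$ be as in Proposition~\ref{prop:conc}(i). Let $f\notin x+K_r$, and let $3\eta$ be its uniform distance to this set. Then (i) gives $\bP[\|X_\e-f\|_\infty<\eta]\le e^{-R/\e}$ for small $\e$, so $I(f)\ge R$ by the uniform lower bound. Thus each level set of $I$ is a compact subset of some $x+K_r$, and is therefore $\tau$-compact.

\emph{The lower bound.} Let $f+U\subset A$ with $I(f)<\infty$, so that $f\in x+H$. Take $R>I(f)$ and $\eta$ from Proposition~\ref{prop:conc}(ii). For small $\e$,
\[
\bP_*[X_\e\in A]\ge\bP[\|X_\e-f\|_\infty\le\eta]-e^{-R/\e}.
\]
The uniform lower bound now yields $\liminf\e\log\bP_*[X_\e\in A]\ge-I(f)$.

\emph{The upper bound.} Let $0<R<\inf_{\bar A}I$. For each $f\in\{I\le R\}$ choose a neighbourhood $U_f$ with $(f+U_f)\cap A=\emptyset$, and then $\eta_f$ from Proposition~\ref{prop:conc}(ii). Finitely many of the open uniform balls with centre $f$ and radius $\eta_f$ cover $\{I\le R\}$. Let $m$ be their number and $O$ their union. Then
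\[
\bP^*[X_\e\in A]\le me^{-R/\e}+\bP[X_\e\notin O].
\]
Since $I>R$ off $O$, the uniform upper bound gives $\limsup\e\log\bP^*[X_\e\in A]\le-R$. Let $R$ increase to $\inf_{\bar A}I$.
\end{proof}

\section{Large Deviations Principle}\label{sec:ldp}

Let $b_\e,b$ and $\sigma_\e,\sigma$ be Borel maps on $[0,1]\times\bR^d\times\cP_p$ with values in $\bR^d$ and $\bR^{d\times d'}$ respectively. For each $\e$, let $X_\e$ be any weak solution of \eqref{eq:mv} with $\sup_t\bE|X_\e(t)|^p<\infty$. For existence results see \cite{DST,HHL}.

\begin{assumption}\label{ass:main}
The following hold, with $\e$ ranging over some interval $(0,\e_0]\subset(0,1]$.
\begin{enumerate}
\item For each compact $\cK\subset\bR^d\times\cP_p$, all coefficients are bounded on $[0,1]\times\cK$, uniformly in $\e$. For almost every $t$, the maps $b(t,\cdot,\cdot)$ and $\sigma(t,\cdot,\cdot)$ are continuous, and $b_\e(t,\cdot,\cdot)$ and $\sigma_\e(t,\cdot,\cdot)$ converge to them uniformly on compact sets.
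\item The family $\{|X_\e(t)|^p\}_{t,\e}$ is uniformly integrable.
\item Equation \eqref{eq:ode} has a solution $\psi$ on $[0,1]$. For each $T\le1$, every uniformly bounded continuous process $\xi$ on $[0,T]$ with $\xi(t)=x+\int_0^tb(s,\xi(s),\cL^\xi_s)ds$ equals $\psi$ almost surely.
\item For each $h\in H'$ the Skeleton equation
\begin{equation}\label{eq:skeleton}
f(t)=x+\int_0^tb\big(s,f(s),\delta_{\psi(s)}\big)ds+\int_0^t\sigma\big(s,f(s),\delta_{\psi(s)}\big)\dot h(s)ds
\end{equation}
has a solution $\Phi(h)$ on $[0,1]$, and every solution on an interval $[0,T]$ is a restriction of $\Phi(h)$.
\end{enumerate}
\end{assumption}

Conditions on the coefficients which imply items 2--4 are given in Section~\ref{sec:suff}.

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:main} hold and let $\tau$ be admissible.
\begin{enumerate}
\item[(i)] The family $(X_\e)$ satisfies the LDP in $\tau$ with the good rate function
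\[
I(f)=\inf\big\{\tfrac12\|h\|_H^2:h\in H',\ \Phi(h)=f\big\}.
\]
\item[(ii)] For every $h\in H'$, $R>0$ and neighbourhood $U$ there is $\delta>0$ such that, for all small $\e$,
\begin{equation}\label{eq:cond}
\bP^*\big[X_\e-\Phi(h)\notin U,\ \|\sqrt\e W-h\|_\infty\le\delta\big]\le e^{-R/\e}.
\end{equation}
\end{enumerate}
\end{theorem}

A converse requires some nondegeneracy, since without noise the LDP holds in any topology.

\begin{assumption}\label{ass:nd}
The maps $b_\e,\sigma_\e$ are jointly continuous and converge to $b,\sigma$ uniformly on compact subsets of $[0,1]\times\bR^d\times\cP_p$. The matrix $\sigma\sigma^T(t,\psi(t),\delta_{\psi(t)})$ is invertible for every $t\in[0,1]$.
\end{assumption}

\begin{theorem}\label{thm:converse}
Let Assumptions~\ref{ass:main} and~\ref{ass:nd} hold. For a path topology $\tau$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\tau$ is admissible;
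\item[(b)] $(X_\e)$ satisfies the LDP in $\tau$ with good rate function $I$;
\item[(c)] $\bP_*[X_\e-\psi\in U]\to1$ for every neighbourhood $U$;
\item[(d)] Schilder's LDP for $(\sqrt\e B)$ holds in $\tau$.
\end{enumerate}
In particular, the LDP holds in a path norm $N$ if and only if $N(B)<\infty$ almost surely.
\end{theorem}

\begin{remark}\label{rem:group}
For topologies without group structure, (d) does not imply (b). Let $d=d'=1$, and let $G$ be the set of paths whose dyadic quadratic variations over $[0,\frac12]$ and $[\frac12,1]$ exist and are equal. Add $G$ as an open set to the uniform topology. The trace on $G$ is unchanged, $H\subset G$, and $\sqrt\e B\in G$ almost surely, so Schilder's theorem survives. But $\sqrt\e\int_0^\cdot(1+t)dW(t)$ almost surely avoids the open set $G\ni0$, so the lower bound fails for this process.
\end{remark}

\subsubsection*{Methodology}
We first show that $\cL_t^{X_\e}\to\delta_{\psi(t)}$. A compactness argument for the Skeleton then gives Theorem~\ref{thm:main} in the uniform norm, and Section~\ref{sec:ito} carries it to admissible topologies. The converse comes from a coupling of two copies of $X_\e$.

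By item 2, all the laws $\cL_t^{X_\e}$ lie in one compact set $\cM\subset\cP_p$, and they are continuous in $t$. We abbreviate
\begin{align*}
\beta_\e(t,y)&=b_\e(t,y,\cL_t^{X_\e}),&\vs_\e(t,y)&=\sigma_\e(t,y,\cL_t^{X_\e}),\\
\beta(t,y)&=b(t,y,\delta_{\psi(t)}),&\vs(t,y)&=\sigma(t,y,\delta_{\psi(t)}).
\end{align*}
These functions are bounded for $|y|\le n$, uniformly in $t$ and $\e$. We also put
\[
[g]_n=\Big(\int_0^1\sup_{|y|\le n}|g(t,y)|^2dt\Big)^{1/2}.
\]

\subsection{Large Deviations Principle with the supremum norm}

\begin{lemma}\label{lem:lln}
Under items 1--3 of Assumption~\ref{ass:main}, $\|X_\e-\psi\|_\infty\to0$ in probability and $\sup_tW^{(p)}(\cL_t^{X_\e},\delta_{\psi(t)})\to0$. Moreover $[\beta_\e-\beta]_n+[\vs_\e-\vs]_n\to0$ for every $n$.
\end{lemma}

\begin{proof}
Let $n=\|\psi\|_\infty+3$ and let $M\ge1$ bound $\beta_\e$ and $\vs_\e$ for $|y|\le n$. Stop $X_\e$ when $|X_\e|$ reaches $n$. The stopped process is the sum of an $M$-Lipschitz path started at $x$ and a martingale which tends to zero uniformly in probability.

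Suppose that $X_\e\to\psi$ uniformly on $[0,T]$ in probability, which is trivial for $T=0$. Put $T'=(T+1/M)\wedge1$. With probability tending to one, the stopped process is bounded by $\|\psi\|_\infty+2$ on $[0,T']$, and so coincides there with $X_\e$. Hence every sequence $\e\to0$ has a subsequence along which $X_\e$ converges in law on $[0,T']$ to a uniformly bounded continuous process $\xi$.

The marginals converge in $\cP_p$, because they lie in $\cM$. Item 1 and dominated convergence give, along the subsequence,
\[
\int_0^{T'}\sup_{|y|\le n}\big|\beta_\e(t,y)-b(t,y,\cL^\xi_t)\big|dt\to0.
\]
The functional
\[
f\mapsto\sup_{t\le T'}\Big|f(t)-x-\int_0^tb(s,f(s),\cL^\xi_s)ds\Big|
\]
is continuous, and its value at $X_\e$ tends to zero in probability. It therefore vanishes at $\xi$, and $\xi=\psi$ by item 3. Thus the convergence extends to $[0,T']$, and after finitely many steps to $[0,1]$.

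The second claim follows from $W^{(p)}(\cL_t^{X_\e},\delta_{\psi(t)})^p=\bE|X_\e(t)-\psi(t)|^p$ and item 2. The third follows from item 1 and dominated convergence.
\end{proof}

For $h\in H'$ and $f\in\cC$, define the defect of $f$ in the Skeleton equation and its exit time by
\begin{gather*}
e_h[f](t)=f(t)-x-\int_0^t\beta(s,f(s))ds-\int_0^t\vs(s,f(s))\dot h(s)ds,\\
\theta_n(f)=\inf\{t:|f(t)|\ge n\}\wedge1.
\end{gather*}

\begin{lemma}\label{lem:stable}
Let $h\in H'$, $n=\|\Phi(h)\|_\infty+1$ and $\rho\in(0,1)$. There is $\eta>0$ such that every $f\in\cC$ with $f(0)=x$ and $\sup_{t\le\theta_n(f)}|e_h[f](t)|\le\eta$ satisfies $\|f-\Phi(h)\|_\infty<\rho$. Moreover, $\Phi$ is continuous on each $K'_r$ for the uniform norms.
\end{lemma}

\begin{proof}
Suppose that the first claim fails for $f_k$ and $\eta=1/k$. Let $T_k$ be the first time at which $|f_k-\Phi(h)|=\rho$. Then $T_k\le\theta_n(f_k)$. On $[0,T_k]$ the derivative of $f_k-e_h[f_k]$ is bounded by a constant times $1+|\dot h|$. By Arzel\`a--Ascoli, along a subsequence $T_k\to T$ and $f_k(\cdot\wedge T_k)\to f$ uniformly. By dominated convergence $f$ solves \eqref{eq:skeleton} on $[0,T]$. But $|f(T)-\Phi(h)(T)|=\rho$, contradicting item 4.

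Now let $h_k\to h$ uniformly in $K'_r$ and put $f_k=\Phi(h_k)$. Then
\[
e_h[f_k]=\int_0^\cdot\vs(s,f_k(s))\,d(h_k-h)(s).
\]
The function $\vs$ belongs to $L^2([0,1];C(\{|y|\le n\}))$, so there are smooth $g$ with $[\vs-g]_n$ arbitrarily small. The total variation of $f_k$ on $[0,\theta_n(f_k)]$ is bounded in $k$. Replacing $\vs$ by $g$ and integrating by parts gives
\[
\sup_{t\le\theta_n(f_k)}|e_h[f_k](t)|\le2r[\vs-g]_n+C(g,n,r)\|h_k-h\|_\infty.
\]
So the left side tends to zero, and $f_k\to\Phi(h)$ by the first claim.
\end{proof}

\begin{proposition}\label{prop:uniform}
Theorem~\ref{thm:main} holds when $\tau$ is the uniform topology.
\end{proposition}

\begin{proof}
\emph{Step 1. The conditional estimate.} Fix $h$, $R$ and $\rho\in(0,1)$. Take $n,\eta$ from Lemma~\ref{lem:stable}, and put $\theta=\theta_n(X_\e)$ and $D=\sqrt\e W-h$. Choose $\kappa>0$ with
\[
\kappa\|h\|_H\le\frac\eta8,\qquad\frac{\eta^2}{32d\kappa^2}\ge R+1,
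\]
and a smooth $g$ with $[\vs-g]_n<\kappa$. By Lemma~\ref{lem:lln}, $[\vs_\e-g]_n\le\kappa$ for small $\e$. With all integrands evaluated at $(s,X_\e(s))$,
\begin{equation}\label{eq:defect}
e_h[X_\e](t)=\int_0^t(\beta_\e-\beta)ds+\int_0^t(g-\vs)\dot h\,ds
+\sqrt\e\int_0^t(\vs_\e-g)dW+\int_0^tg\,dD.
\end{equation}
Let $G(t)=g(t,X_\e(t))$. Up to time $\theta$, It\^o's formula gives $dG_{ij}=\alpha_{ij}dt+\sqrt\e\sum_k\gamma_{ijk}dW_k$, with $\alpha$ and $\gamma$ bounded uniformly in $\e$. Integrating by parts, for $t\le\theta$,
\[
\int_0^tG_{ij}dD_j=G_{ij}(t)D_j(t)-\int_0^t(D_j\alpha_{ij}+\e\gamma_{ijj})ds
-\sqrt\e\sum_k\int_0^tD_j\gamma_{ijk}dW_k.
\]
Insert this in \eqref{eq:defect} and write $e_h[X_\e](\cdot\wedge\theta)=J+Q$, where the martingale $Q$ collects the integrals against $W$. There is a constant $C$, independent of $\e$ and $\delta$, such that on $\{\|D\|_\infty\le\delta\}$
\[
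\|J\|_\infty\le[\beta_\e-\beta]_n+\kappa\|h\|_H+C(\delta+\e),\qquad
\tr\langle Q\rangle(1)\le2\e(\kappa^2+C^2\delta^2).
\]
Choose $\delta$ with $C\delta\le\kappa\wedge(\eta/8)$. For small $\e$ the two bounds are at most $\eta/2$ and $4\e\kappa^2$. If also $\|X_\e-\Phi(h)\|_\infty\ge\rho$, then Lemma~\ref{lem:stable} forces $\|Q\|_\infty\ge\eta/2$. By Lemma~\ref{lem:expmart},
\[
\bP\big[\|X_\e-\Phi(h)\|_\infty\ge\rho,\ \|D\|_\infty\le\delta\big]\le2d\,e^{-(R+1)/\e}.
\]
This proves \eqref{eq:cond} in the uniform topology.

\emph{Step 2. The LDP.} The balls $K'_r$ are compact and $\Phi$ is continuous on them. Hence the infimum defining $I$ is attained when finite, and $\{I\le a\}=\Phi(K'_{\sqrt{2a}})$ is compact.

Let $A$ be open and $\Phi(h)\in A$. Step 1 with $R>\frac12\|h\|_H^2$ gives
\[
\bP[X_\e\in A]\ge\bP[\|\sqrt\e W-h\|_\infty\le\delta]-e^{-R/\e},
\]
and Schilder's theorem yields the lower bound.

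Let $A$ be closed and $0<R<\inf_AI$. For $h\in K'_{\sqrt{2R}}$ we have $\Phi(h)\notin A$. By Step 1 there is $\delta_h>0$ with $\bP[X_\e\in A,\|\sqrt\e W-h\|_\infty\le\delta_h]\le e^{-R/\e}$ for small $\e$. Cover $K'_{\sqrt{2R}}$ by $m$ of the corresponding open balls, with union $O$. Then $\bP[X_\e\in A]\le me^{-R/\e}+\bP[\sqrt\e W\notin O]$, and Schilder's theorem yields the upper bound.
\end{proof}

\subsection{Large Deviations Principle in admissible topologies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\{\|X_\e\|_\infty\le n\}$ the processes $\beta_\e(t,X_\e(t))$ and $\vs_\e(t,X_\e(t))$ are bounded by a constant depending only on $n$. By Proposition~\ref{prop:uniform},
\[
\limsup_{\e\to0}\e\log\bP[\|X_\e\|_\infty\ge n]\le-\inf_{\|f\|_\infty\ge n}I(f).
\]
The right side tends to $-\infty$ as $n\to\infty$, because the level sets of $I$ are bounded. Thus \eqref{eq:star} holds, and Theorem~\ref{thm:transfer} gives (i).

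For (ii), note that $\Phi(h)\in x+H$. Take $\eta$ from Proposition~\ref{prop:conc}(ii), with $f=\Phi(h)$ and with $R+1$ in place of $R$. Then take $\delta$ from Proposition~\ref{prop:uniform}, for the uniform ball of radius $\eta$ and again for $R+1$. Splitting according to whether $\|X_\e-\Phi(h)\|_\infty\le\eta$, we bound the left side of \eqref{eq:cond} by $2e^{-(R+1)/\e}$.
\end{proof}

\subsection{Necessity of admissibility}

The next lemma reverses the comparison of Lemma~\ref{lem:average}.

\begin{lemma}\label{lem:reverse}
Under Assumptions~\ref{ass:main} and~\ref{ass:nd} there are $\lambda>0$ and numbers $\eta_\e\to0$ with the following property. If compact sets $F_\e$ satisfy $\bP[X_\e\in F_\e]\to1$, then
\begin{align}
&\bP\big[\sqrt{\lambda\e}B\in F_\e-F_\e+K_{\eta_\e}\big]\to1,\label{eq:rev1}\\
&\bP\big[\sqrt{\lambda\e}B\in F_\e-F_\e\big]>0\quad\text{for all small }\e.\label{eq:rev2}
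\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1. Localization.} By continuity there is $\lambda>0$ with $\vs\vs^T(t,\psi(t))\ge2\lambda\Id$ for all $t$. By Lemma~\ref{lem:lln} we can choose $r_\e\to0$ so slowly that $q_\e:=\bP[\|X_\e-\psi\|_\infty\ge r_\e]\to0$. Let $\pi_t$ be the nearest point projection onto the closed ball with centre $\psi(t)$ and radius $r_\e$. Put
\[
\bar\beta_\e(t,y)=\beta_\e(t,\pi_ty),\qquad\bar a_\e(t,y)=\vs_\e\vs_\e^T(t,\pi_ty).
\]
These functions are bounded and continuous. By Assumption~\ref{ass:nd} and Lemma~\ref{lem:lln}, they converge uniformly in $(t,y)$ to $\beta(t,\psi(t))$ and $\vs\vs^T(t,\psi(t))$. So there are $\eta_\e\to0$ such that, for small $\e$ and all $t,y,y'$,
\[
\bar a_\e(t,y)\ge\lambda\Id,\qquad|\bar a_\e(t,y)-\bar a_\e(t,y')|\le\lambda,\qquad
|\bar\beta_\e(t,y)-\bar\beta_\e(t,y')|\le\eta_\e.
\]

\emph{Step 2. The coupling.} For $(y_1,y_2)\in\bR^{2d}$ write $a_i=\bar a_\e(t,y_i)$ and
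\[
S=\tfrac12(a_1+a_2-\lambda\Id),\qquad
\mathbf a(t,y_1,y_2)=\begin{pmatrix}a_1&S\\S&a_2\end{pmatrix}.
\]
At the vector $(z+z',z-z')$ the quadratic form of $\mathbf a$ equals
\[
z^T(2a_1+2a_2-\lambda\Id)z+2z^T(a_1-a_2)z'+\lambda|z'|^2
\ge\lambda\big(3|z|^2-2|z||z'|+|z'|^2\big)\ge0.
\]
Thus $\mathbf a$ is bounded, continuous and nonnegative definite. By Theorem~\ref{thm:sv}(i), the martingale problem with diffusion matrix $\e\mathbf a$ and drift $(\bar\beta_\e(t,y_1),\bar\beta_\e(t,y_2))$ has a solution $(X^1,X^2)$ started at $(x,x)$.

Each $X^i$ solves the martingale problem for $(\bar\beta_\e,\e\bar a_\e)$. These coefficients agree with those of $X_\e$ on the tube $\{|y-\psi(t)|<r_\e\}$. By Theorem~\ref{thm:sv}(ii), $X^i$ and $X_\e$ have the same law up to the exit from the tube. Therefore
\[
\bP[X^i\in F_\e]\ge\bP[X_\e\in F_\e]-q_\e\to1,
\]
and so $\bP[X^1-X^2\in F_\e-F_\e]\to1$.

\emph{Step 3. Conclusion.} Since $a_1+a_2-2S=\lambda\Id$, L\'evy's theorem shows that
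\[
X^1-X^2=\sqrt{\lambda\e}B+\int_0^\cdot\big(\bar\beta_\e(s,X^1(s))-\bar\beta_\e(s,X^2(s))\big)ds
\]
for a Brownian motion $B$. The integral lies in $K_{\eta_\e}$, which proves \eqref{eq:rev1}. Its integrand is adapted and bounded, so by Girsanov's theorem the laws of $X^1-X^2$ and $\sqrt{\lambda\e}B$ are equivalent. This proves \eqref{eq:rev2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} shows that (a) implies (b). Assume (b) and let $U$ be an open neighbourhood. The good rate function $I$ vanishes only at $\Phi(0)=\psi$, so its infimum over the closed set $\cC\setminus(\psi+U)$ is positive. The upper bound gives (c).

Assume (c). Given a neighbourhood $U$, take a symmetric neighbourhood $V$ whose sixfold sum lies in $U$. There are compact sets $F_\e\subset\psi+V$ with $\bP[X_\e\in F_\e]\to1$, and they satisfy $F_\e-F_\e\subset V+V$. Apply Lemma~\ref{lem:steinhaus} to the set in \eqref{eq:rev2}, for one fixed small $\e$. Since $\|h\|_\infty\le\|h\|_H$, we obtain $\eta>0$ with $K_\eta\subset V+V+V+V$. As soon as $\eta_\e\le\eta$, the compact set in \eqref{eq:rev1} lies in $U$. Hence $\bP_*[\sqrt{\lambda\e}B\in U]\to1$, which is (a).

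Finally, (d) is statement (b) for the equation $X_\e=\sqrt\e B$, so it too is equivalent to (a).
\end{proof}

\subsection{Conditions on the coefficients}\label{sec:suff}

Let $\omega$ be continuous and nondecreasing, with $\omega(r)\ge r$ and $\int_{0+}dr/\omega(r)=\infty$.

\begin{proposition}\label{prop:suff}
Assume item 1 of Assumption~\ref{ass:main} and, for some $\kappa,L>0$, the following.
\begin{enumerate}
\item[(a)] For all $t,y,\mu$ and all small $\e$,
\[
2\langle y,b_\e(t,y,\mu)\rangle+\kappa|\sigma_\e(t,y,\mu)|^2\le L\big(1+|y|^2+\|\mu\|_p^2\big).
\]
\item[(b)] For each compact $\cK$ there is $L_\cK$ such that, for all $t$ and all $(y,\mu),(y',\mu)\in\cK$,
\[
2\langle y-y',b(t,y,\mu)-b(t,y',\mu)\rangle+\kappa|\sigma(t,y,\mu)-\sigma(t,y',\mu)|^2\le L_\cK\,\omega(|y-y'|^2).
\]
\item[(c)] Equation \eqref{eq:ode} has at most one solution on each interval $[0,T]$.
\end{enumerate}
Then Assumption~\ref{ass:main} holds.
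\end{proposition}

\begin{proof}
Fix $q>p\vee2$ and let $V(y)=(1+|y|^2)^{q/2}$. For $\e(q-1)\le\kappa$, It\^o's formula, (a) and Young's inequality bound the drift of $V(X_\e)$ by $C(V(X_\e)+\|\cL_t^{X_\e}\|_p^q)$. Stopping, Gr\"onwall's lemma and Fatou's lemma give
\[
\|\cL_t^{X_\e}\|_p^q\le\bE V(X_\e(t))\le C'\Big(V(x)+\int_0^t\|\cL_s^{X_\e}\|_p^qds\Big),
\]
with $C'$ independent of $\e$. The integrand is bounded for each $\e$. A second use of Gr\"onwall's lemma bounds $\bE V(X_\e(t))$ uniformly in $t$ and $\e$, which gives item 2.

For almost every $t$, inequality (a) passes to $b$ and $\sigma$. Any local solution $f$ of \eqref{eq:skeleton} then satisfies
\[
\tfrac d{dt}|f|^2\le L(1+|f|^2+|\psi|^2)+\kappa^{-1}|\dot h|^2|f|^2,
\]
and any local solution of \eqref{eq:ode} satisfies $\frac d{dt}|\psi|^2\le L(1+2|\psi|^2)$. Carath\'eodory's theorem and these bounds give global solutions, first of \eqref{eq:ode} and then of \eqref{eq:skeleton}. By (b), the difference $z$ of two solutions of \eqref{eq:skeleton} satisfies
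\[
\tfrac d{dt}|z|^2\le\big(L_\cK+\kappa^{-1}|\dot h|^2\big)\omega(|z|^2)
\]
for a suitable $\cK$. Osgood's lemma gives $z=0$, which is item 4.

Let $\xi$ be as in item 3. Its laws lie in a compact set, and almost all its paths solve the same equation $\dot y=b(t,y,\cL^\xi_t)$, $y(0)=x$. By (b) this equation has at most one solution. So $\xi$ is deterministic, and $\xi=\psi$ by (c).
\end{proof}

The hypotheses of \cite[Assumption 4.1]{DST} imply item 1 and (a)--(c), with $p=2$ and $\omega(r)=r$. For (c) use $W^{(2)}(\delta_y,\delta_{y'})=|y-y'|$. Hence Theorem~\ref{thm:main} contains \cite[Theorems 4.4 and 4.8, Proposition 4.9]{DST}.

Condition (b) compares the coefficients at one and the same measure, and (c) involves only Dirac masses. No modulus of continuity in the law is imposed. For instance, both main theorems apply, with $d=d'=1$ and $p=2$, to
\[
b(y,\mu)=y-y^5e^{y^2}+\mathrm{Var}(\mu)^{1/10},\qquad\sigma(y)=1+|y|^3.
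\]

\begin{remark}\label{rem:unique}
Uniqueness of the Skeleton is necessary if \eqref{eq:cond} is to hold, with one map $\Phi$, for all approximating coefficients. Take $b,\sigma$ bounded, uniformly continuous and independent of the law, and let $f$ be any solution of \eqref{eq:skeleton}. Let $\pi_\e(t,y)$ be the point obtained by moving $y$ towards $f(t)$ by the distance $\e^{1/4}\wedge|y-f(t)|$. The continuous coefficients $b(t,\pi_\e(t,y))$ and $\sigma(t,\pi_\e(t,y))$ converge uniformly to $b$ and $\sigma$. As long as a corresponding solution stays within $\e^{1/4}$ of $f$, it satisfies $X_\e-f=\int_0^\cdot\sigma(s,f(s))\,d(\sqrt\e W-h)$. The Cameron--Martin formula then gives, for every $\delta>0$,
\[
\liminf_{\e\to0}\e\log\bP\big[\|X_\e-f\|_\infty\le\e^{1/4},\ \|\sqrt\e W-h\|_\infty\le\delta\big]\ge-\tfrac12\|h\|_H^2.
\]
So \eqref{eq:cond} forces $f=\Phi(h)$.
\end{remark}

\section{Functional Iterated Logarithm Law}\label{sec:lil}

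Let $Y$ be a solution on $[0,\infty)$, with locally bounded $p$-th moments, of
\[
dY(t)=b(t,Y(t),\cL^Y_t)dt+\sigma(t,Y(t),\cL^Y_t)dW(t),\qquad Y(0)=x.
\]
For $u>3$ let $\phi(u)=\sqrt{u\log\log u}$. We rescale space by $\Gamma_u(y)=x+A_u(y-x)$, where $u\mapsto A_u$ is a Borel family of invertible matrices with
\begin{equation}\label{eq:doubling}
c:=\sup\big\{|A_uA_w^{-1}|:u,w>3,\ \tfrac12\le u/w\le2\big\}<\infty.
\end{equation}
The process $Z_u(t)=\Gamma_u(Y(ut))$, $t\in[0,1]$, solves \eqref{eq:mv} with $\e=1/\log\log u$, with the Brownian motion $W(u\,\cdot)/\sqrt u$, and with the coefficients
\[
\hat b_u(t,y,\mu)=uA_u\,b(ut,\Gamma_u^{-1}y,\mu\circ\Gamma_u),\qquad
\hat\sigma_u(t,y,\mu)=\phi(u)A_u\,\sigma(ut,\Gamma_u^{-1}y,\mu\circ\Gamma_u).
\]

\begin{assumption}\label{ass:lil}
The family $X_\e=Z_u$, $\e=1/\log\log u$, satisfies Assumption~\ref{ass:main} for some limiting coefficients $\hat b,\hat\sigma$. We denote its Skeleton map by $\Phi$.
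\end{assumption}

For example, let $d=d'=1$, $x=0$, $b=0$ and $\sigma(t,y,\mu)=t^a\sigma_0(t,y,\mu)$. Suppose that $a\ge0$ and that $\sigma_0$ is bounded and tends to $1$ uniformly as $t\to\infty$. Then the assumption holds with $A_u=u^{-a}/\phi(u)$ and $\hat\sigma=t^a$.

\begin{theorem}\label{thm:strassen}
Let Assumption~\ref{ass:lil} hold and let $N$ be a Borel path norm such that
\begin{equation}\label{eq:S}
\sup_{1/2\le v\le1}N\big(B(v\,\cdot)\big)<\infty\quad\text{almost surely}.
\end{equation}
Then, with probability one:
\begin{enumerate}
\item[(i)] $\limsup_{u\to\infty}N(Z_u-x)<\infty$;
\item[(ii)] every sequence $(Z_{u_n})$ with $u_n\to\infty$ has an $N$-convergent subsequence;
\item[(iii)] the set of all limits so obtained is $\{\Phi(h):\frac12\|h\|_H^2\le1\}$.
\end{enumerate}
Conversely, suppose that $(Z_u)$ also satisfies Assumption~\ref{ass:nd}. Then every Borel path norm for which (i) holds almost surely satisfies \eqref{eq:S}.
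\end{theorem}

Brownian motion is itself a nondegenerate case. So a nondegenerate MV-SDE obeys Strassen's law in exactly the same Borel norms as Brownian motion, for which the question was studied in \cite{DL}.

All norms of Example~\ref{ex:norms} satisfy \eqref{eq:S}, since for them $N(f(v\,\cdot))\le2N(f)$ when $\frac12\le v\le1$. However, \eqref{eq:S} is strictly stronger than admissibility. The norm
\[
N(f)=\|f\|_\infty+\sup_{k\ge1}\frac{2^k|f(\frac12+4^{-k})-f(\frac12)|}{\sqrt{\log(k+1)}}
\]
is admissible by Borel--Cantelli. As $v$ varies, its $k$-th term runs through at least $4^{k-1}$ independent increments of $B$. Its supremum is then at least of order $\sqrt{k/\log k}$, and \eqref{eq:S} fails.

\begin{remark}
The contractions of \cite[Definition 5.2]{DST} are of the above form. Their second condition, with $\beta=1$, makes them preserve parallelograms, so they are affine. Their fourth condition gives continuity in $u$ and \eqref{eq:doubling}. The convergence in \cite[Assumption 5.5]{DST} is written pointwise, but it is used through an LDP which requires uniform convergence. Read in that way, it implies Assumption~\ref{ass:lil}. We do not treat the nonlinear contractions which \cite{Bal} allows in the uniform norm.
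\end{remark}

We need two lemmas. For $j\ge3$ and $u\in(2^{j-1},2^j]$, put $v_u=u2^{-j}$, $C_u=A_uA_{2^j}^{-1}$ and $c_u=\phi(2^j)/\phi(u)$. The triples $(v_u,C_u,c_u)$ range over a bounded set. With $\xi_u=W(u\,\cdot)/\phi(u)$ we have
\begin{equation}\label{eq:blocks}
Z_u-x=C_u\big(Z_{2^j}(v_u\,\cdot)-x\big),\qquad\xi_u=c_u\,\xi_{2^j}(v_u\,\cdot).
\end{equation}
Let $E_{kl}$ be the $d\times d$ matrix units. By \eqref{eq:average}, $E_{kl}B$ is an average of two Brownian motions. Hence every path norm $N'$ satisfies
\begin{equation}\label{eq:units}
N'(B)<\infty\text{ a.s.}\quad\Longrightarrow\quad N'(E_{kl}B)<\infty\text{ a.s.}
\end{equation}

\begin{lemma}\label{lem:lil1}
Under \eqref{eq:S} there is $r>0$ such that, almost surely, $\inf_{k\in K_r}N(Z_u-x-k)\to0$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Consider the path norm
\[
\tilde N(f)=\sup\big\{N(Cf(v\,\cdot)):|C|\le c,\ \tfrac12\le v\le1\big\}
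\le c\sum_{k,l}\sup_{1/2\le v\le1}N\big(E_{kl}f(v\,\cdot)\big).
\]
It is admissible by \eqref{eq:S} and \eqref{eq:units}. Condition \eqref{eq:star} was verified in the proof of Theorem~\ref{thm:main}. So Proposition~\ref{prop:conc}(i) with $R=2$ gives $r_0$ such that, for each $m$ and all large $j$,
\[
\bP^*\big[Z_{2^j}\notin x+K_{r_0}+\{\tilde N<1/m\}\big]\le(j\log2)^{-2}.
\]
By Borel--Cantelli, almost surely $Z_{2^j}=x+k_j+e_j$ with $k_j\in K_{r_0}$ and $\tilde N(e_j)\to0$. Now use \eqref{eq:blocks}: we have $C_uk_j(v_u\,\cdot)\in K_{cr_0}$ and $N(C_ue_j(v_u\,\cdot))\le\tilde N(e_j)$. Take $r=cr_0$.
\end{proof}

\begin{lemma}\label{lem:lil2}
Almost surely the following holds. Whenever $u_n\to\infty$ and $\xi_{u_n}\to h\in K'_{\sqrt2}$ uniformly, $Z_{u_n}\to\Phi(h)$ uniformly.
\end{lemma}

\begin{proof}
For each $m$ choose a deterministic set $S_m\subset(4,\infty)$ with two properties. First, the number of its points in $(2^{j-1},2^j]$ is bounded in $j$. Second, every $u>4$ has a point $u'\in S_m$ in the same dyadic interval with
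\[
|v_u-v_{u'}|+|C_u-C_{u'}|+|c_u-c_{u'}|\le1/m.
\]
This is possible because the triples range over a bounded set. The first property gives $\sum_{u\in S_m}(\log u)^{-2}<\infty$.

The sequences $(Z_{2^j})$ and $(\xi_{2^j})$ are almost surely bounded and equicontinuous, by Lemma~\ref{lem:lil1} for the uniform norm and by Theorem~\ref{thm:gauss}(iv). So \eqref{eq:blocks} gives
\begin{equation}\label{eq:net}
\lim_{m\to\infty}\sup_{u>4}\big(\|Z_u-Z_{u'}\|_\infty+\|\xi_u-\xi_{u'}\|_\infty\big)=0\quad\text{almost surely}.
\end{equation}

Fix $\rho>0$. For each $h\in K'_{\sqrt2}$, estimate \eqref{eq:cond} with $R=2$ provides $\delta_h>0$ such that, for large $u$,
\[
\bP\big[\|Z_u-\Phi(h)\|_\infty\ge\rho,\ \|\xi_u-h\|_\infty\le\delta_h\big]\le(\log u)^{-2}.
\]
By Lemma~\ref{lem:stable} we may also require that $\|\Phi(g)-\Phi(h)\|_\infty\le\rho$ for all $g\in K'_{\sqrt2}$ with $\|g-h\|_\infty\le\delta_h$. Cover $K'_{\sqrt2}$ by finitely many balls with centres $h_i$ and radii $\delta_{h_i}/2$, and let $\delta$ be the smallest radius. It does not depend on $m$. By Borel--Cantelli, almost surely, for each $m$, all large $u\in S_m$ and all $h\in K'_{\sqrt2}$,
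\begin{equation}\label{eq:implication}
\|\xi_u-h\|_\infty\le\delta\quad\Longrightarrow\quad\|Z_u-\Phi(h)\|_\infty\le2\rho.
\end{equation}
Choose $m$, depending on the sample point, so that the supremum in \eqref{eq:net} is at most $\rho\wedge(\delta/2)$. If $\xi_{u_n}\to h$, then \eqref{eq:implication} applies to $u_n'$ for large $n$. Hence $\limsup_n\|Z_{u_n}-\Phi(h)\|_\infty\le3\rho$. Let $\rho\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strassen}]
\emph{Step 1. Compactness.} By \eqref{eq:S} the norm $N$ is admissible. So $K_r$ is $N$-bounded and $N$-compact, and Lemma~\ref{lem:lil1} gives (i) and (ii).

\emph{Step 2. The limit points.} Suppose that $Z_{u_n}\to f$ in $N$. By Theorem~\ref{thm:gauss}(iv), a subsequence of $(\xi_{u_n})$ converges to some $h\in K'_{\sqrt2}$. Then $f=\Phi(h)$ by Lemma~\ref{lem:lil2}. In the other direction, each $h\in K'_{\sqrt2}$ is the limit of some $(\xi_{u_n})$. Then $Z_{u_n}\to\Phi(h)$ uniformly, and by (ii) a subsequence converges in $N$, necessarily to $\Phi(h)$. This proves (iii).

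\emph{Step 3. The converse.} For $w>6$ define the path norm
\[
N_w(f)=\sup_{1/2\le v\le1}N\big(A_{vw}A_w^{-1}f(v\,\cdot)\big).
\]
Then $N_w(Z_w-x)=\sup_{w/2\le u\le w}N(Z_u-x)$. By (i), this is finite with probability tending to one. So there are compact sets $F_w\subset x+\{N_w<\infty\}$ with $\bP[Z_w\in F_w]\to1$.

The set $F_w-F_w$ lies in the linear space $\{N_w<\infty\}$. By \eqref{eq:rev2} and Theorem~\ref{thm:gauss}(ii), $N_w(B)<\infty$ almost surely for some large $w$. Finally,
\[
B(v\,\cdot)=\sum_{k,l}(A_wA_{vw}^{-1})_{kl}\;A_{vw}A_w^{-1}E_{kl}B(v\,\cdot).
\]
By \eqref{eq:doubling}, the supremum in \eqref{eq:S} is therefore at most $c\sum_{k,l}N_w(E_{kl}B)$. This is almost surely finite by \eqref{eq:units}.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Wiener measure}

\begin{theorem}\label{thm:gauss}
\begin{enumerate}
\item[(i)] (Borell \cite{Bor}.) If $F$ is compact and $\bP[B\in F]\ge\frac12$, then $\bP[B\notin F+K_r]\le\frac12e^{-r^2/2}$ for all $r>0$.
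\item[(ii)] (Zero--one law, \cite[Section 2.5]{Bog}.) A linear subspace of $\cC$ which is measurable for the Wiener measure has measure $0$ or $1$.
\item[(iii)] (Schilder, \cite[Theorem 5.2.3]{DZ}.) The family $(\sqrt\e W)$ satisfies the LDP in the uniform norm, with good rate function $\frac12\|h\|_H^2$ on $H'$ and $+\infty$ elsewhere.
\item[(iv)] (Strassen \cite{Str}.) Almost surely, the uniform distance from $W(u\,\cdot)/\phi(u)$ to $K'_{\sqrt2}$ tends to zero as $u\to\infty$, and every element of $K'_{\sqrt2}$ is a limit point.
\end{enumerate}
\end{theorem}

\subsection{Martingales}

The first result is the exponential martingale inequality, applied to each coordinate.

\begin{lemma}\label{lem:expmart}
If $Q$ is a continuous local martingale in $\bR^d$ with $Q(0)=0$, then for $a,v>0$
\[
\bP\big[\|Q\|_\infty\ge a,\ \tr\langle Q\rangle(1)\le v\big]\le2d\exp\Big(-\frac{a^2}{2dv}\Big).
\]
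\end{lemma}

The second is contained in \cite[Theorems 6.1.7, 7.2.1 and 10.1.1]{SV}.

\begin{theorem}\label{thm:sv}
Let $\beta(t,y)$ and $a(t,y)$ be bounded and continuous, with $a$ symmetric and nonnegative definite.
\begin{enumerate}
\item[(i)] The martingale problem with drift $\beta$ and diffusion matrix $a$ has a solution from every starting point.
\item[(ii)] If $a$ is uniformly positive definite, the solution is unique. Suppose moreover that locally bounded measurable coefficients agree with $(\beta,a)$ on a bounded open set of time and space. Then any solution for these coefficients with the same starting point has the same law as the solution for $(\beta,a)$, up to the exit time from that set.
\end{enumerate}
\end{theorem}

\end{document}
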